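\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{Local and global lifting for full group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchberg conjectured that a separable C*-algebra with the Local Lifting Property (LLP) has the Lifting Property (LP). This was recently disproved, but the question remains for full C*-algebras of countable groups. We prove that the LLP implies the LP on a class of groups that contains all hyperlinear groups with the LP and is closed under subgroups, direct limits, extensions with amenable quotient, and amalgamated free products and HNN extensions over amenable subgroups. We do not decide the question for all countable groups.

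We prove that for groups built in the same way from hyperlinear groups with the Haagerup property, the LLP implies the Haagerup property. The same holds for weak amenability with constant one.

As a further application we show that a group built in this way from amenable groups is very flexibly Hilbert--Schmidt stable if and only if its full C*-algebra is RFD and has the LP.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kirchberg \cite{Kirchberg} says that local liftings can be replaced by a global one when the target is QWEP. Namely, if $A$ is a separable unital C*-algebra with the Local Lifting Property (LLP) and $B$ is unital and QWEP, then each unital completely positive (ucp) map $A\to B/I$ has a ucp lift:
$$\begin{tikzcd} & B \arrow[d] \\ A \arrow[r] \arrow[ru, dashed] & B/I \end{tikzcd}$$
The Lifting Property (LP) asks for the same with no assumption on $B$. Conjecture D of \cite{Kirchberg} states that the LLP implies the LP for separable C*-algebras. It would have followed from a positive solution of the Connes Embedding Problem, but that problem has a negative solution \cite{MIP}. The conjecture has now been disproved by Dong and Tao \cite{DongTao} and by Roydor \cite{RoydorDay}. Both show that Pisier's non-nuclear C*-algebra with the WEP and the LLP fails the LP.

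The lifting properties are of special interest for full group C*-algebras, where they are tied to stability of approximate representations. We say that a group $\Gamma$ has the (L)LP if $C^*(\Gamma)$ has it. Amenable groups and free groups have the LP \cite{ChoiEffros, Kirchberg94}. The LP passes to free products \cite{Boca} and to amalgams over finite subgroups \cite{EndersShulman}, and Fournier-Facio and Willett \cite{FW} established it for many further groups. On the other hand, the LLP fails for $\mathbb Z^2\rtimes SL_2(\mathbb Z)$ \cite{ISW}, for $F_2\times F_2$ \cite{Ioana, RoydorFxF}, and for every product of two non-amenable groups \cite{RoydorDay}.

Whether the two properties differ for group C*-algebras is asked in \cite[Section 1]{FW}. Gould \cite{Gould} showed that they differ for uncountable groups. For countable groups, which is the setting of Conjecture D, the question is open. As far as we know, the implication was available only for groups for which either the LP or the failure of the LLP had been proved directly.

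\medskip

In this paper we prove the implication for a large class of countable groups. Consider the following ways of forming a new group:

\medskip

(a) passing to a subgroup;

(b) taking the direct limit of a sequence, with arbitrary connecting maps;

(c) passing from a co-amenable subgroup to the whole group (for example, an extension with amenable quotient);

(d) taking the fundamental group of a countable graph of groups with amenable edge groups;

(e) taking an extension with amenable kernel.

\medskip

\noindent Let $\cE$ be the smallest class of countable groups that contains the amenable groups and is closed under (a)--(e). It contains limit groups, virtually free-by-cyclic groups, Baumslag--Solitar groups and all direct limits of virtually free groups. It also contains $\mathbb Z^2\rtimes SL_2(\mathbb Z)$, so membership in $\cE$ does not by itself give any lifting property.

In section 3 we introduce a notion of approximation of a group over a class of groups and show that it is preserved by these operations. In section 4 we use it to prove our main result ({\bf Theorem \ref{main}} and {\bf Corollary \ref{maincor}}).

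\medskip

\noindent {\bf Theorem} {\it Let $\Gamma$ belong to $\cE$, or be obtained from hyperlinear groups with the LP by the operations (a)--(d). The following are equivalent:

\medskip

(i) $\Gamma$ has the LP;

\medskip

(ii) $\Gamma$ has the LLP;

\medskip

(iii) for any maps $v_n:\Gamma\to U(M_{d_n})$ that are asymptotically multiplicative in the normalized Hilbert--Schmidt norm, there are ucp maps $\psi_n:C^*(\Gamma)\to M_{d_n}$ with $\|\psi_n(u_g)-v_n(g)\|_2\to 0$ for all $g\in\Gamma$.}

\medskip

The implication (ii) $\Rightarrow$ (iii) holds for all countable groups. It is due to Ioana, Spaas and Wiersma \cite{ISW}, who used it as an obstruction to the LLP. What is new is that (iii), a condition about matrices only, gives liftings into all quotient C*-algebras.

Here is the idea of the proof. We want to factor the identity of $C^*(\Gamma)$ approximately through $C^*(H)$, for a group $H$ with the LP. The LLP does not directly provide ucp maps into $C^*(H)$, because this algebra is not QWEP even for $H=F_\infty$. It does provide ucp maps into the von Neumann algebra of $H$, tensored with an auxiliary algebra. We then square the Fourier coefficients of such a map, and the result is a ucp map into the {\it full} C*-algebra of $H$ ({\bf Lemma \ref{square}}). This step is based on Fell's absorption principle, in the way it is used to embed $C^*(H)$ diagonally into $C^*_r(H)\otimes_{max}C^*_r(H)$ \cite[Chapter 8]{Pisier}.

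\medskip

Section 5 deals with approximation properties. It is asked in \cite[Question 1.9]{FW} whether a group with property (T) relative to an infinite subgroup can have the (L)LP. The next result ({\bf Theorems \ref{haagerup} and \ref{weak}}) rules this out for all groups in $\cE$ and for all direct limits of residually finite groups with the Haagerup property.

\medskip

\noindent {\bf Theorem} {\it Let $\Gamma$ be a group with the LLP. If $\Gamma$ is obtained by the operations (a)--(d) from hyperlinear groups with the Haagerup property, then it has the Haagerup property. If it is obtained by these operations from hyperlinear groups that are weakly amenable with constant $1$, then it is weakly amenable with constant $1$. Both conclusions hold if $\Gamma\in\cE$.}

\medskip

Section 6 is about stability. A group whose full C*-algebra is residually finite-dimensional (RFD) and has the LLP is very flexibly stable \cite{EckhardtShulman, FW}. We prove the converse on $\cE$ ({\bf Theorem \ref{stability}}).

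\medskip

\noindent {\bf Theorem} {\it A group $\Gamma\in\cE$ is very flexibly Hilbert--Schmidt stable if and only if $C^*(\Gamma)$ is RFD and has the LP. In that case $\Gamma$ is also very flexibly stable in the operator norm.}

\medskip

We do not settle Conjecture D for all countable groups. In the last section we indicate what is missing, and we show that our result on direct limits has no analogue for general C*-algebras.

\section{Preliminaries}

All groups are countable and discrete. The canonical unitaries of $C^*(\Gamma)$ are denoted by $u_g$, and those of the group von Neumann algebra $L(\Gamma)$ by $\lambda_g$.

\begin{definition}
A unital C*-algebra $A$ has the LP if every ucp map from $A$ to a quotient $B/I$ of a unital C*-algebra lifts to a ucp map $A\to B$. It has the LLP if the restriction of every such map to every finite-dimensional operator system in $A$ has a ucp lift.
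\end{definition}

We will use Arveson's theorem: for separable $A$, the ucp maps $A\to B/I$ that have a ucp lift form a closed set in the point-norm topology (\cite{Arveson}, \cite[Lemma C.2]{BO}).

A map $\phi$ from $\Gamma$ to a unital C*-algebra is {\it positive definite} if all the matrices $[\phi(g_i^{-1}g_j)]_{i,j=1}^n$ are positive. We always include the normalization $\phi(e)=1$ in this term. Positive definite functions are exactly the maps $g\mapsto\Phi(u_g)$ with $\Phi$ ucp on $C^*(\Gamma)$. In particular their values are contractions.

\begin{lemma}\label{schur}
Let $M\subset B(K)$ be a von Neumann algebra and let $[b_{ij}]\in M_n(M')$ be positive with $b_{ii}=1$ for all $i$. Then $[a_{ij}]\mapsto[a_{ij}b_{ij}]$ is a ucp map on $M_n(M)$. In particular, the pointwise product of two positive definite functions, with values in $M$ and in $M'$, is positive definite.
\end{lemma}
\begin{proof}
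Write $b_{ij}=\sum_k y_{ki}^*y_{kj}$ with $y_{kj}\in M'$. The operator $Y:K^n\to K^n\otimes\mathbb C^n$, $(\xi_j)_j\mapsto(y_{kj}\xi_j)_{j,k}$, is an isometry, and $Y^*([a_{ij}]\otimes 1)Y=[a_{ij}b_{ij}]$.
\end{proof}

A {\it tracial algebra} is a von Neumann algebra $P$ with a faithful normal tracial state $\tau$. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and write $\hat x$ for the image of $x$ in $L^2(P)$. The conjugation $J$ is given by $J\hat x=\widehat{x^*}$, so $JyJ$ is right multiplication by $y^*$. Matrix algebras carry the normalized trace, and $R$ is the hyperfinite II$_1$ factor.

We fix a free ultrafilter $\omega$ on $\mathbb N$. Ultraproducts are tracial, and unitaries in them lift to sequences of unitaries. A tracial algebra with separable predual is {\it embeddable} if it has a trace-preserving embedding into an ultraproduct of matrix algebras, or equivalently into $R^\omega$. Tensor products of embeddable algebras are embeddable, and so are subalgebras with separable predual of their ultraproducts. A group $H$ is {\it hyperlinear} if $L(H)$ is embeddable. If $C$ is amenable, then $L(C)$ is hyperfinite \cite{Connes}, so any two trace-preserving embeddings $L(C)\to R^\omega$ are unitarily conjugate (see \cite{Jung}).

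A map $v:\Gamma\to U(P)$ is {\it $(T,\eta)$-multiplicative} if $\|v(gg')-v(g)v(g')\|_2<\eta$ for all $g,g'\in T$. An {\it asymptotic representation} is a sequence of maps $v_n:\Gamma\to U(M_{d_n})$ with $\|v_n(gg')-v_n(g)v_n(g')\|_2\to 0$ for all $g,g'\in\Gamma$.

\begin{definition}
A group $\Gamma$ is ucp-stable if for every asymptotic representation $(v_n)$ there are positive definite functions $\psi_n:\Gamma\to M_{d_n}$ with $\|\psi_n(g)-v_n(g)\|_2\to 0$ for all $g$. It is very flexibly HS-stable if one can take $\psi_n=V_n^*\pi_n(\cdot)V_n$, where $\pi_n$ is a finite-dimensional unitary representation and $V_n$ is an isometry.
\end{definition}

The second notion goes back to \cite{BeckerLubotzky}. By \cite[Corollary 1.7]{ISW}, every group with the LLP is ucp-stable.

\begin{lemma}\label{uniform}
Let $\Gamma$ be ucp-stable, $S\subset\Gamma$ finite and $\epsilon>0$. There are a finite set $T\subset\Gamma$ and $\eta>0$ with the following property. For every embeddable $P$ and every $(T,\eta)$-multiplicative $v:\Gamma\to U(P)$ there is a positive definite $\psi:\Gamma\to P$ such that $\|\psi(g)-v(g)\|_2\le\epsilon$ for $g\in S$.
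\end{lemma}
\begin{proof}
Some pair $(T,\eta)$ works for all matrix algebras. Otherwise, letting $T$ increase to $\Gamma$ and $\eta\to 0$, we would get an asymptotic representation contradicting ucp-stability.

The same pair works for $P\subset\prod_\omega M_{d_k}$. Lift each $v(g)$ to a sequence of unitaries $v_k(g)$. For $\omega$-almost all $k$ the map $v_k$ is $(T,\eta)$-multiplicative, so it is $\epsilon$-close on $S$ to a positive definite $\psi_k$. Let $\psi$ be the composition of $(\psi_k)_\omega$ with the trace-preserving conditional expectation onto $P$.
\end{proof}

\section{Approximation over a class of groups}

\subsection{Models}

Let $q:H\to\Gamma$ be a homomorphism, not necessarily surjective. Let $Q$ be a tracial algebra and $P=Q\vt L(H)$. Each $x\in P$ has a Fourier expansion $x=\sum_h x_h\otimes\lambda_h$ in $L^2(P)$, with $x_h\in Q$ and $\sum_h\|x_h\|_2^2=\|x\|_2^2$. For $g\in\Gamma$ put
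$$E_g(x)=\sum_{h\in q^{-1}(g)}x_h\otimes\lambda_h,\qquad d_g(x)=\|x-E_g(x)\|_2.$$
By Fell's absorption principle there is a trace-preserving normal $\ast$-homomorphism
$$\Delta:P\to P\vt L(\Gamma),\qquad \Delta(a\otimes\lambda_h)=a\otimes\lambda_h\otimes\lambda_{q(h)}.$$
Since $\Delta(x)=\sum_g E_g(x)\otimes\lambda_g$, each $E_g(x)$ belongs to $P$, and
$$\|\Delta(x)-x\otimes\lambda_g\|_2=\sqrt2\,d_g(x).$$
It follows that for contractions $x,y\in P$
\begin{equation}\label{degree}
d_{gg'}(xy)\le d_g(x)+d_{g'}(y),\qquad d_{g^{-1}}(x^*)=d_g(x).
\end{equation}

\begin{definition}
Let $S\subset\Gamma$ be finite and $\epsilon>0$. An $(S,\epsilon)$-model of $\Gamma$ over a group $H$ consists of a homomorphism $q:H\to\Gamma$, an embeddable algebra $Q$, and an $(S,\epsilon)$-multiplicative map $w:\Gamma\to U(Q\vt L(H))$ such that $d_g(w(g))<\epsilon$ for $g\in S$.

For a class of groups $\cC$, we write $\Gamma\in\overline\cC$ if for all $S$ and $\epsilon$ there is an $(S,\epsilon)$-model of $\Gamma$ over some group in $\cC$.
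\end{definition}

Taking $H=\Gamma$ and $w=\lambda$ shows that $\cC\subset\overline\cC$.

It is often easier to work in an ultraproduct. Given homomorphisms $q_n:H_n\to\Gamma$ and embeddable algebras $Q_n$, put $P_n=Q_n\vt L(H_n)$. An element $(x_n)_\omega\in\prod_\omega P_n$ has {\it degree} $g$ if $\lim_\omega d_g(x_n)=0$. A {\it graded representation} of $\Gamma$ over $(H_n)$ is a homomorphism $W:\Gamma\to U(\prod_\omega P_n)$ such that $W(g)$ has degree $g$ for every $g$. By (\ref{degree}) it is enough to check this on a generating set.

\begin{lemma}\label{ultra}
(i) $\Gamma\in\overline\cC$ if and only if $\Gamma$ has a graded representation over a sequence of groups in $\cC$.

\medskip

(ii) A graded representation $W$ satisfies $\tau(W(g))=0$ for $g\ne e$. Hence if $\cC$ consists of hyperlinear groups, so does $\overline\cC$.

\medskip

(iii) Let $W(g)=(w_n(g))_\omega$ be a graded representation over $(H_n)$, and let $K_n\subset H_n$ be subgroups such that $\lim_\omega\sum_{h\notin K_n}\|w_n(g)_h\|_2^2=0$ for all $g$. Then $W$ is a graded representation over $(K_n)$.
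\end{lemma}
\begin{proof}
(i) A sequence of $(S_n,1/n)$-models with $S_n$ increasing to $\Gamma$ defines a graded representation. Conversely, lift each $W(g)$ to a sequence of unitaries. For given $S$ and $\epsilon$, $\omega$-almost every coordinate is an $(S,\epsilon)$-model.

(ii) Elements of different degrees are orthogonal, and $1$ has degree $e$. So $W$ extends to a trace-preserving embedding of $L(\Gamma)$ into $\prod_\omega P_n$. If $H_n$ is hyperlinear, then $P_n$ is embeddable.

(iii) Applying the conditional expectations onto $Q_n\vt L(K_n)$ does not change $W(g)$. So $W$ takes values in $\prod_\omega Q_n\vt L(K_n)$.
\end{proof}

\begin{lemma}\label{transitive}
If for all $S$ and $\epsilon$ the group $\Gamma$ has an $(S,\epsilon)$-model over a group in $\overline\cC$, then $\Gamma\in\overline\cC$.
\end{lemma}
\begin{proof}
Let $(q,Q,w)$ be an $(S,\epsilon)$-model over $H\in\overline\cC$. Let $h\mapsto(w_n'(h))_\omega$ be a graded representation of $H$, with $q_n':K_n\to H$, $K_n\in\cC$, and coefficient algebras $Q_n'$. By Lemma \ref{ultra}(ii) the formula $\iota(a\otimes\lambda_h)=(a\otimes w_n'(h))_\omega$ defines a trace-preserving embedding
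$$\iota:Q\vt L(H)\to\prod\nolimits_\omega (Q\vt Q_n')\vt L(K_n).$$
On the right we take degrees with respect to $q\circ q_n':K_n\to\Gamma$. Then $\iota(a\otimes\lambda_h)$ has degree $q(h)$. So if $\iota(x)=(x_n)_\omega$, then $\lim_\omega d_g(x_n)=d_g(x)$. Indeed, this is clear when $x$ has a finite Fourier expansion, and both sides are continuous in $\|\cdot\|_2$. Lift each $\iota(w(g))$ to a sequence of unitaries. Then $\omega$-almost every coordinate is an $(S,\epsilon)$-model of $\Gamma$ over $K_n$.
\end{proof}

\begin{definition}
A class of hyperlinear groups is admissible if it contains $\mathbb Z$ and is closed under taking subgroups and free products of two groups.
\end{definition}

We will use four admissible classes:

\medskip

$\cF$, the free groups;

$\cL$, the hyperlinear groups with the LP;

$\cH$, the hyperlinear groups with the Haagerup property;

$\cW$, the hyperlinear groups that are weakly amenable with constant $1$.

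\medskip

\noindent All the properties involved pass to subgroups (for the LP see \cite[Remark 1.2]{ISW}). They pass to free products by \cite{BDJ} for hyperlinearity, \cite{Boca} for the LP, \cite[Chapter 6]{CCJJV} for the Haagerup property, and \cite{RicardXu} for weak amenability with constant $1$. Every admissible class contains $\cF$.

In the rest of this section $\cC$ is an admissible class.

\subsection{Subgroups and direct limits}

\begin{proposition}\label{sublim}
The class $\overline\cC$ is closed under taking subgroups and direct limits of sequences.
\end{proposition}
\begin{proof}
For a subgroup $\Lambda\subset\Gamma$, restrict a graded representation of $\Gamma$ to $\Lambda$ and apply Lemma \ref{ultra}(iii) with $K_n=q_n^{-1}(\Lambda)$.

Let $\Gamma=\varinjlim\Gamma_n$ with $\Gamma_n\in\overline\cC$, and let $S\subset\Gamma$ be finite. For large $n$ the elements $g\in S\cup S^2$ have preimages $\tilde g\in\Gamma_n$ such that $\tilde g\,\tilde g'=\widetilde{gg'}$ for $g,g'\in S$. Put $w(g)=\lambda_{\tilde g}$ on $S\cup S^2$ and $w(g)=1$ elsewhere. This is an $(S,\epsilon)$-model over $\Gamma_n$ for every $\epsilon$, and Lemma \ref{transitive} applies.
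\end{proof}

\subsection{Free products amalgamated over amenable subgroups}

As in the proof that hyperlinearity passes to such amalgams \cite{BDJ}, we make the two models agree on the common subgroup by conjugating one of them. Here the conjugating unitary must have degree $e$. To find one, we first tensor both models with a F\o lner approximation.

\begin{proposition}\label{amalgam}
If $A,B\in\overline\cC$ and $C$ is a common amenable subgroup, then $\Gamma=A\ast_C B\in\overline\cC$.
\end{proposition}
\begin{proof}
Let $(\Phi_n)$ be a left F\o lner sequence in $C$. For $c\in C$ choose a permutation of $\Phi_n$ that sends $x$ to $cx$ whenever $cx\in\Phi_n$, and let $\pi_n(c)\in M_{|\Phi_n|}\subset R$ be its matrix. Then $\pi=(\pi_n)_\omega$ is a homomorphism $C\to U(R^\omega)$ that extends to a trace-preserving embedding of $L(C)$. The groups $A$ and $B$ are hyperlinear by Lemma \ref{ultra}(ii), and embeddings of $L(C)$ into $R^\omega$ are unique up to unitary conjugacy. Hence there are homomorphisms
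$$\alpha=(\alpha_n)_\omega:A\to U(R^\omega),\qquad \beta=(\beta_n)_\omega:B\to U(R^\omega)$$
with $\alpha|_C=\beta|_C=\pi$.

Choose finite sets $A_n$ and $B_n$ increasing to $A$ and $B$, both containing $\Phi_n$. Let $(q_n^A,Q_n^A,w_n^A)$ be an $(A_n,1/n)$-model of $A$ over $H_n^A\in\cC$, and define $(q_n^B,Q_n^B,w_n^B)$ in the same way. Put
$$H_n=H_n^A\ast H_n^B\in\cC,\qquad q_n=q_n^A\ast q_n^B:H_n\to\Gamma,\qquad P_n=Q_n^A\vt Q_n^B\vt L(H_n).$$
We regard $w_n^A$ and $w_n^B$ as maps into $U(P_n)$. Consider the unitary
$$v_n=\sum_{x\in\Phi_n}e_{xx}\otimes w_n^B(x)w_n^A(x)^*\in R\vt P_n.$$
By (\ref{degree}) each of its diagonal entries satisfies $d_e\le 2/n$. So $d_e(v_n)\le 2/n$.

Fix $c\in C$, and let $n$ be so large that $c\in A_n\cap B_n$. Let $x\in\Phi_n$ be such that $cx\in\Phi_n$. The only non-zero entry of $v_n(\pi_n(c)\otimes w_n^A(c))v_n^*$ in the column $x$ is in the row $cx$ and equals
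$$w_n^B(cx)\,\big(w_n^A(cx)^*w_n^A(c)w_n^A(x)\big)\,w_n^B(x)^*.$$
This is within $2/n$ of $w_n^B(c)$ in $\|\cdot\|_2$. The proportion of the remaining columns tends to $0$. Therefore
$$\|v_n(\pi_n(c)\otimes w_n^A(c))v_n^*-\pi_n(c)\otimes w_n^B(c)\|_2\to 0.$$
Thus the homomorphisms
$$W^A(a)=\big(v_n(\alpha_n(a)\otimes w_n^A(a))v_n^*\big)_\omega,\qquad W^B(b)=\big(\beta_n(b)\otimes w_n^B(b)\big)_\omega$$
agree on $C$ and define a homomorphism $W:\Gamma\to U(\prod_\omega R\vt P_n)$. By (\ref{degree}), $W(g)$ has degree $g$ for $g\in A\cup B$. So $W$ is a graded representation over $(H_n)$.
\end{proof}

\subsection{Extensions and graphs of groups}

A subgroup $\Lambda\subset\Gamma$ is {\it co-amenable} if the action of $\Gamma$ on $\Gamma/\Lambda$ has an invariant mean, or equivalently has F\o lner sets.

\begin{proposition}\label{coamenable}
If $\Lambda\in\overline\cC$ is co-amenable in $\Gamma$, then $\Gamma\in\overline\cC$. In particular $\overline\cC$ contains all amenable groups.
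\end{proposition}
\begin{proof}
Let $\Phi\subset\Gamma/\Lambda$ be finite and non-empty, and let $\sigma(x)\in\Gamma$ be a representative of the coset $x$. Let $H$ be the free product of $\Lambda$ and the free group on letters $t_x$, $x\in\Phi$. By Proposition \ref{amalgam}, $H\in\overline\cC$. Define $q:H\to\Gamma$ to be the inclusion on $\Lambda$ and put $q(t_x)=\sigma(x)$.

For $g\in\Gamma$ and $x\in\Phi$ let
$$h(g,x)=t_{gx}\cdot\big(\sigma(gx)^{-1}g\sigma(x)\big)\cdot t_x^{-1}\quad\text{if } gx\in\Phi,$$
where the middle factor is an element of $\Lambda$, and let $h(g,x)=e$ otherwise. Choose a permutation $p_g$ of $\Phi$ with $p_g(x)=gx$ whenever $gx\in\Phi$, and put
$$w(g)=\sum_{x\in\Phi}e_{p_g(x),x}\otimes\lambda_{h(g,x)}\in U(M_{|\Phi|}\otimes L(H)).$$
If $gx\in\Phi$, then $q(h(g,x))=g$. So $d_g(w(g))^2$ is at most the proportion of $x\in\Phi$ with $gx\notin\Phi$. If $g'x$ and $gg'x$ lie in $\Phi$, then $h(g,g'x)h(g',x)=h(gg',x)$, so $w(g)w(g')$ and $w(gg')$ have the same column $x$. Hence $w$ is an $(S,\epsilon)$-model when $\Phi$ is sufficiently invariant under $S\cup S^2$. Now apply Lemma \ref{transitive}.
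\end{proof}

\begin{corollary}\label{graphs}
The fundamental group of a countable connected graph of groups with vertex groups in $\overline\cC$ and amenable edge groups belongs to $\overline\cC$.
\end{corollary}
\begin{proof}
For finite trees this follows from Proposition \ref{amalgam}, and then for countable trees from Proposition \ref{sublim}. Let $\Gamma$ be an HNN extension of $A\in\overline\cC$ over an amenable subgroup. The kernel of the canonical map $\Gamma\to\mathbb Z$ is the fundamental group of a line of copies of $A$ with amenable edge groups. So $\Gamma\in\overline\cC$ by Proposition \ref{coamenable}. The general case follows by starting from a maximal tree, adding the other edges one at a time, and passing to the limit.
\end{proof}

\begin{proposition}\label{kernel}
Let $p:\Gamma\to G$ be a surjective homomorphism with amenable kernel $N$. If $G\in\overline\cF$, then $\Gamma\in\overline\cF$.
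\end{proposition}
\begin{proof}
Let $(w_n)_\omega$ be a graded representation of $G$, with $q_n:H_n\to G$, $H_n$ free, and coefficient algebras $Q_n$. Then
$$g\mapsto\big(w_n(p(g))\otimes\lambda_g\big)_\omega\in\prod\nolimits_\omega Q_n\vt L(H_n\times\Gamma)$$
is a graded representation of $\Gamma$ with respect to the projections $H_n\times\Gamma\to\Gamma$. Let $K_n=\{(h,g):q_n(h)=p(g)\}$. The part of $w_n(p(g))\otimes\lambda_g$ supported outside $K_n$ has $2$-norm $d_{p(g)}(w_n(p(g)))$, which tends to $0$ along $\omega$. By Lemma \ref{ultra}(iii) we have a graded representation over $(K_n)$.

The projection $K_n\to H_n$ is surjective with kernel $N$, so $K_n\cong N\rtimes H_n$. This is the fundamental group of a graph of groups with one vertex in which all groups are isomorphic to $N$. By Proposition \ref{coamenable} and Corollary \ref{graphs}, $K_n\in\overline\cF$. Now apply Lemma \ref{transitive}.
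\end{proof}

Together these statements give the following.

\begin{theorem}\label{closure}
For every admissible class $\cC$, the class $\overline\cC$ contains $\cC$ and is closed under the operations (a)--(d). Moreover $\cE\subset\overline\cF\subset\overline\cC$.
\end{theorem}

\section{The LLP versus the LP}

\subsection{Positive definite sections}

In the next two lemmas $Q$ is a tracial algebra, $H$ is a group and $P=Q\vt L(H)$.

\begin{lemma}\label{grade}
Let $q:H\to\Gamma$ be a homomorphism and let $\psi:\Gamma\to P$ be positive definite. Then $g\mapsto E_g(\psi(g))$ is positive definite.
\end{lemma}
\begin{proof}
Represent $P\vt L(\Gamma)$ on $L^2(P)\otimes\ell^2(\Gamma)$. The unitary representation $g\mapsto 1\otimes J\lambda_gJ$ takes values in its commutant. By Lemma \ref{schur}, $g\mapsto\Delta(\psi(g))(1\otimes J\lambda_gJ)$ is positive definite. Since $J\lambda_gJ\delta_e=\delta_{g^{-1}}$, its compression to $L^2(P)\otimes\delta_e$ is $g\mapsto E_g(\psi(g))$.
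\end{proof}

The following lemma is the step from the von Neumann algebra of $H$ to its full C*-algebra.

\begin{lemma}\label{square}
Let $\phi:\Gamma\to P$ be positive definite. Then
$$s(g)=\sum_{h\in H}\|\phi(g)_h\|_2^2\,u_h$$
defines a positive definite function $s:\Gamma\to C^*(H)$.
\end{lemma}
\begin{proof}
The series converges absolutely, since the sum of its coefficients is $\|\phi(g)\|_2^2\le 1$. Also $s(e)=1$.

Let $\rho$ be a unitary representation of $H$ on a Hilbert space $K$. On $L^2(P)\otimes K=L^2(Q)\otimes\ell^2(H)\otimes K$ define a unitary $U$ by
$$U(\xi\otimes\delta_h\otimes\zeta)=\xi\otimes\delta_h\otimes\rho(h)\zeta,$$
and put $L_\rho(x)=U(x\otimes 1)U^*$ for $x\in P$. This is a normal representation of $P$, and $L_\rho(a\otimes\lambda_h)=a\otimes\lambda_h\otimes\rho(h)$. These operators commute with $JPJ\otimes 1$. By normality, so does all of $L_\rho(P)$.

Let $V:K\to L^2(P)\otimes K$ be the isometry $V\zeta=\hat 1\otimes\zeta$. For $x,y\in P$ we have
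$$L_\rho(x)V\zeta=\sum_h\widehat{x_h}\otimes\delta_h\otimes\rho(h)\zeta,\qquad (JyJ\otimes 1)^*V\zeta=\sum_h\widehat{y_h}\otimes\delta_h\otimes\zeta.$$
Therefore
\begin{equation}\label{coefficient}
V^*L_\rho(x)(JyJ\otimes 1)V=\sum_{h\in H}\tau(y_h^*x_h)\,\rho(h).
\end{equation}

The functions $g\mapsto L_\rho(\phi(g))$ and $g\mapsto J\phi(g)J\otimes 1$ are positive definite, the second because conjugation by an antiunitary preserves positivity of operator matrices. By Lemma \ref{schur} so is their product. By (\ref{coefficient}) the compression of the product by $V$ is $g\mapsto\rho(s(g))$. It remains to take $\rho$ faithful on $C^*(H)$.
\end{proof}

\begin{proposition}\label{section}
Let $\cC$ be a class of hyperlinear groups and let $\Gamma\in\overline\cC$ be ucp-stable. For every finite $S\subset\Gamma$ and $\epsilon>0$ there are $H\in\cC$, a homomorphism $q:H\to\Gamma$, a tracial algebra $Q$, and a positive definite function $\phi:\Gamma\to Q\vt L(H)$ such that
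$$\phi(g)=E_g(\phi(g))\quad(g\in\Gamma),\qquad \|\phi(g)\|_2^2>1-\epsilon\quad(g\in S).$$
\end{proposition}
\begin{proof}
We may assume that $\epsilon<1$. Let $(T,\eta)$ be given by Lemma \ref{uniform} for $S$ and $\epsilon/4$. We may assume that $S\subset T$ and $\eta\le\epsilon/4$. Let $(q,Q,w)$ be a $(T,\eta)$-model over $H\in\cC$. Since $H$ is hyperlinear, $Q\vt L(H)$ is embeddable. So there is a positive definite $\psi:\Gamma\to Q\vt L(H)$ with $\|\psi(g)-w(g)\|_2\le\epsilon/4$ on $S$.

By Lemma \ref{grade}, $\phi(g)=E_g(\psi(g))$ is positive definite. For $g\in S$,
$$\|\phi(g)-w(g)\|_2\le\|E_g(\psi(g)-w(g))\|_2+d_g(w(g))<\epsilon/2.$$
As $w(g)$ is unitary, $\|\phi(g)\|_2^2>(1-\epsilon/2)^2>1-\epsilon$.
\end{proof}

\subsection{A characterization of the LP}

\begin{theorem}\label{main}
Let $\Gamma\in\overline\cL$. The following are equivalent:

\medskip

(i) $\Gamma$ has the LP;

\medskip

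(ii) $\Gamma$ has the LLP;

\medskip

(iii) $\Gamma$ is ucp-stable;

\medskip

(iv) for every finite $S\subset\Gamma$ and $\epsilon>0$ there are $H\in\cL$, a homomorphism $q:H\to\Gamma$, and positive measures $\mu_g$ on $H$, supported on $q^{-1}(g)$, such that $1-\epsilon<\mu_g(H)\le 1$ for $g\in S$, $\mu_g(H)\le 1$ for all $g$, and $g\mapsto\sum_h\mu_g(h)u_h\in C^*(H)$ is positive definite.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (iii) is \cite[Corollary 1.7]{ISW}.

\medskip

(iii) $\Rightarrow$ (iv): take $\phi$ from Proposition \ref{section}, put $\mu_g(h)=\|\phi(g)_h\|_2^2$, and apply Lemma \ref{square}.

\medskip

(iv) $\Rightarrow$ (i): apply (iv) with $\epsilon=1/n$ to finite sets increasing to $\Gamma$. We get groups $H_n$ with the LP, ucp maps $s_n:C^*(\Gamma)\to C^*(H_n)$, and $\ast$-homomorphisms $q_n:C^*(H_n)\to C^*(\Gamma)$ such that
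$$q_n(s_n(u_g))=\mu_g^{(n)}(H_n)\,u_g\to u_g\qquad(g\in\Gamma).$$
So $q_n\circ s_n$ converges to the identity in the point-norm topology.

Let $\theta:C^*(\Gamma)\to B/I$ be ucp. Since $H_n$ has the LP, $\theta\circ q_n$ has a ucp lift $\tilde\theta_n$. Then $\tilde\theta_n\circ s_n$ is a ucp lift of $\theta\circ q_n\circ s_n$. These maps converge to $\theta$, so $\theta$ has a ucp lift by Arveson's theorem.
\end{proof}

By Theorem \ref{closure} we obtain the following.

\begin{corollary}\label{maincor}
The LP, the LLP and ucp-stability are equivalent for every group in $\cE$, and for every group obtained from hyperlinear groups with the LP by the operations (a)--(d).
\end{corollary}

Let us justify the examples in the introduction. Free groups lie in $\cE$ by (d). Virtually free-by-cyclic groups have a free co-amenable subgroup. Baumslag--Solitar groups are HNN extensions of $\mathbb Z$. Limit groups embed into groups obtained from a free group by repeated amalgamation with abelian groups \cite{KM}. Finally, $\mathbb Z^2\rtimes SL_2(\mathbb Z)$ is an amalgam of virtually abelian groups.

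\section{Other consequences of the LLP}

\subsection{The Haagerup property}

Recall that $\Gamma$ has the Haagerup property if the constant function $1$ is a pointwise limit of positive definite functions in $c_0(\Gamma)$.

Let $\phi$ be as in Proposition \ref{section}. For a bounded function $f$ on $H$ put
\begin{equation}\label{mf}
m_f(g)=\sum_{h\in q^{-1}(g)}f(h)\,\|\phi(g)_h\|_2^2.
\end{equation}
Then $|m_f(g)|\le\sup_{h\in q^{-1}(g)}|f(h)|$. So if $f$ vanishes at infinity or is finitely supported, the same is true of $m_f$. If $f_k\to 1$ pointwise and boundedly, then $m_{f_k}(g)\to\|\phi(g)\|_2^2$ by dominated convergence. In particular $|m_{f_k}(g)-1|<\epsilon$ for $g\in S$ and large $k$.

\begin{theorem}\label{haagerup}
If $\Gamma\in\overline\cH$ is ucp-stable, in particular if it has the LLP, then $\Gamma$ has the Haagerup property.
\end{theorem}
\begin{proof}
Given $S$ and $\epsilon$, apply Proposition \ref{section} with $\cC=\cH$. Let $f_k\in c_0(H)$ be positive definite functions tending to $1$. The function $m_{f_k}$ is the composition of the function $s$ from Lemma \ref{square} with the state on $C^*(H)$ defined by $f_k$. So it is positive definite. It belongs to $c_0(\Gamma)$, and for large $k$ it is $\epsilon$-close to $1$ on $S$.
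\end{proof}

\begin{corollary}
Let $\Gamma$ belong to $\cE$, or be a direct limit of residually finite groups with the Haagerup property. If $\Gamma$ has property (T) relative to an infinite subgroup, then it fails the LLP.
\end{corollary}
\begin{proof}
By Theorem \ref{closure}, $\Gamma\in\overline\cH$. Relative property (T) for an infinite subgroup is incompatible with the Haagerup property.
\end{proof}

\subsection{Weak amenability}

For a function $f$ on a group $H$, let $\|f\|_{B_2}$ be the norm of the Schur multiplier $[f(k^{-1}l)]_{k,l\in H}$ on $B(\ell^2(H))$. When it is finite, $\lambda_h\mapsto f(h)\lambda_h$ extends to a normal map on $L(H)$ with completely bounded norm $\|f\|_{B_2}$ \cite[Appendix D]{BO}. The group $H$ is weakly amenable with constant $1$ if for every $\epsilon>0$ the function $1$ is a pointwise limit of finitely supported functions with $\|f\|_{B_2}\le 1+\epsilon$.

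\begin{theorem}\label{weak}
If $\Gamma\in\overline\cW$ is ucp-stable, in particular if it has the LLP, then $\Gamma$ is weakly amenable with constant $1$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{section} with $\cC=\cW$. In view of the remarks after (\ref{mf}), it suffices to show that $\|m_f\|_{B_2}\le\|f\|_{B_2}$ for finitely supported $f$.

Let $M_f$ be the normal map on $P=Q\vt L(H)$ given by $M_f(a\otimes\lambda_h)=f(h)\,a\otimes\lambda_h$. Then $\|M_f\|_{cb}\le\|f\|_{B_2}$ and
$$m_f(g)=\tau\big(M_f(\phi(g))\,\phi(g)^*\big)=\big\langle M_f(\phi(g))\,J\phi(g)J\,\hat 1,\hat 1\big\rangle.$$
Let $g_1,\dots,g_n\in\Gamma$, $\phi_{ij}=\phi(g_i^{-1}g_j)$, and $z=[z_{ij}]\in M_n$. Then
\begin{align*}
\|[z_{ij}m_f(g_i^{-1}g_j)]\|&\le\|[z_{ij}M_f(\phi_{ij})\,J\phi_{ij}J]\|\le\|[z_{ij}M_f(\phi_{ij})]\|\\
&\le\|f\|_{B_2}\,\|[z_{ij}\phi_{ij}]\|\le\|f\|_{B_2}\,\|z\|.
\end{align*}
The second inequality is Lemma \ref{schur} with $M=P$ and $b_{ij}=J\phi_{ij}J$. The last one is Lemma \ref{schur} with $M=\mathbb C1$ and $b_{ij}=\phi_{ij}$.
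\end{proof}

\begin{corollary}
Let $A$ be a non-trivial amenable group and let $G\in\cE$ be non-amenable. Then the wreath product $A\wr G$ is not ucp-stable and fails the LLP.
\end{corollary}
\begin{proof}
The group $A\wr G$ lies in $\cE\subset\overline\cW$ by operation (e). It is not weakly amenable by a theorem of Ozawa \cite{OzawaWA}.
\end{proof}

An example is $(\mathbb Z/2)\wr F_2$. It has the Haagerup property \cite{CSV} and contains no product of two non-amenable groups. So it is covered neither by the relative property (T) obstructions of \cite{ISW} nor by the product obstruction of \cite{RoydorDay}.

\section{Very flexible stability}

We will use that free groups have property FD \cite{LubotzkyShalom}: every scalar positive definite function on a free group is a pointwise limit of positive definite functions that factor through finite quotients. The case of infinite rank follows from that of finite rank by using the retractions onto finitely generated free factors.

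\begin{theorem}\label{stability}
Let $\Gamma\in\overline\cF$. The following are equivalent:

\medskip

(i) $\Gamma$ is very flexibly HS-stable;

\medskip

(ii) $C^*(\Gamma)$ is RFD and has the LP;

\medskip

(iii) $C^*(\Gamma)$ is RFD and has the LLP.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (iii) is clear, and (iii) $\Rightarrow$ (i) holds for all countable groups (\cite[Theorem 6.4]{EckhardtShulman}, \cite{FW}).

\medskip

(i) $\Rightarrow$ (ii): $\Gamma$ is ucp-stable, so it has the LP by Theorem \ref{main}. Let $f$ be a scalar positive definite function on $\Gamma$, let $S\subset\Gamma$ be finite and let $0<\epsilon<1$. We will find a state of a finite-dimensional representation that is $5\epsilon$-close to $f$ on $S$. This implies that $C^*(\Gamma)$ is RFD.

As in the first paragraph of the proof of Lemma \ref{uniform}, there are a finite set $T\supset S$ and $0<\eta<\epsilon$ such that every $(T,\eta)$-multiplicative map into a matrix algebra is $\epsilon$-close on $S$ to a compression of a finite-dimensional representation. Let $(q,Q,w)$ be a $(T,\eta)$-model over a free group $H$, and put $P=Q\vt L(H)$. The probability measure $h\mapsto\|w(g)_h\|_2^2$ gives mass less than $\epsilon^2$ to the complement of $q^{-1}(g)$ when $g\in S$. So
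$$\Big|\sum_h\|w(g)_h\|_2^2\,f(q(h))-f(g)\Big|<2\epsilon\qquad(g\in S).$$
By property FD and dominated convergence, there is a positive definite function $f'$ on $H$, factoring through a finite quotient $H/N$, such that the form
$$b(x,y)=\sum_{h\in H}\tau(y_h^*x_h)f'(h)\qquad(x,y\in P)$$
satisfies $|b(w(g),w(g))-f(g)|<3\epsilon$ for $g\in S$.

We now replace $P$ by a finite-dimensional algebra. Let $N_j\subset N$ be a decreasing sequence of finite index normal subgroups of $H$ with trivial intersection. Embed $Q$ into $\prod_\omega M_{d_j}$ by $a\mapsto(a_j)_\omega$, and put $P_j=M_{d_j}\otimes L(H/N_j)$. The formula $\iota(a\otimes\lambda_h)=(a_j\otimes\lambda_{hN_j})_\omega$ defines a trace-preserving embedding $\iota:P\to\prod_\omega P_j$. Define $b_j$ on $P_j$ in the same way as $b$, with $H/N_j$ in place of $H$. All these forms are bounded by $\|x\|_2\|y\|_2$. If $\iota(x)=(x^{(j)})_\omega$ and $\iota(y)=(y^{(j)})_\omega$, then
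$$\lim\nolimits_\omega b_j(x^{(j)},y^{(j)})=b(x,y).$$
This is clear for finite Fourier expansions and follows in general by continuity. Lifting the elements $\iota(w(g))$ to unitaries, we find $j$ and a $(T,\eta)$-multiplicative map $v:\Gamma\to U(P_j)$ such that $|b_j(v(g),v(g))-f(g)|<3\epsilon$ for $g\in S$.

The algebra $P_j$ is a subalgebra of $M_{d_j}\otimes B(\ell^2(H/N_j))$ with the same trace. Apply the choice of $(T,\eta)$ in this matrix algebra, and compose with the trace-preserving expectation onto $P_j$. We obtain a representation $\pi$ of $\Gamma$ on a finite-dimensional space $K$ and a ucp map $\theta:B(K)\to P_j$ with $\|\theta(\pi(g))-v(g)\|_2\le\epsilon$ on $S$. So the function
$$f''(g)=b_j\big(\theta(\pi(g)),\theta(\pi(g))\big)$$
is $5\epsilon$-close to $f$ on $S$.

Write $f'=\langle\rho(\cdot)\zeta,\zeta\rangle$ for a representation $\rho$ of $H/N_j$ and a unit vector $\zeta$. By (\ref{coefficient}), applied to $P_j$,
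$$b_j(\theta(x),\theta(y))=\big\langle L_\rho(\theta(x))\,(J\theta(y)J\otimes 1)\,(\hat 1\otimes\zeta),\hat 1\otimes\zeta\big\rangle.$$
The maps $x\mapsto L_\rho(\theta(x))$ on $B(K)$ and $\bar y\mapsto J\theta(y)J\otimes 1$ on $B(\overline K)$ are ucp and have commuting ranges. Hence $x\otimes\bar y\mapsto b_j(\theta(x),\theta(y))$ is a state on $B(K)\otimes B(\overline K)$ \cite[Theorem 3.5.3]{BO}. Thus $f''$ is a state of the finite-dimensional representation $\pi\otimes\bar\pi$.
\end{proof}

By \cite[Theorem 1.1]{FW}, condition (iii) implies very flexible stability in the operator norm. That is, every sequence of maps $\Gamma\to U(M_{d_n})$ that is asymptotically multiplicative in the operator norm is asymptotically close, in that norm, to compressions of finite-dimensional representations. Combining this with the previous results we obtain the following.

\begin{corollary}
Let $\Gamma\in\cE$ be very flexibly HS-stable. Then $\Gamma$ is very flexibly stable in the operator norm, has the Haagerup property, and is weakly amenable with constant $1$.
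\end{corollary}

\section{Miscellaneous}

\subsection{Inductive limits of C*-algebras}

By Corollary \ref{maincor}, the LLP implies the LP for every direct limit of residually finite groups with the LP. The corresponding statement for C*-algebras is false, so the group structure used in Lemma \ref{square} is essential.

\begin{proposition}
There is an inductive limit, with surjective connecting maps, of separable RFD C*-algebras with the LP that has the LLP and fails the LP.
\end{proposition}
\begin{proof}
Here a non-unital C*-algebra is said to have the (L)LP if its unitization has it. Let $A$ be a separable unital C*-algebra with the LLP and without the LP \cite{DongTao, RoydorDay}. Its suspension $SA$ is an inductive limit of the required form by \cite[Proposition 7.5]{EndersShulman}. It has the LLP because the LLP passes to tensor products with nuclear C*-algebras \cite{Kirchberg}. The identity of $A$ factors through $SA$ by contractive completely positive maps, so the LP for $SA$ would imply the LP for $A$.
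\end{proof}

\subsection{The general case}

Since $\cL\subset\overline\cL$, Theorem \ref{main} says that a hyperlinear group has the LP if and only if it has the LLP and belongs to $\overline\cL$. So for hyperlinear groups, Conjecture D is equivalent to the statement that every such group with the LLP lies in $\overline\cL$. We do not know whether this is true, and our method says nothing about non-hyperlinear groups.

A test case is given by groups with property (T) and $H^2(\Gamma,\mathbb R)\ne 0$. They fail the LP \cite{ISW}, so Conjecture D for countable groups would imply that all of them fail the LLP. Theorem \ref{main} gives this only for those that belong to $\overline\cL$.

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, {\it Notes on extensions of C*-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{BeckerLubotzky} O. Becker and A. Lubotzky, {\it Group stability and Property (T)}, J. Funct. Anal. 278 (2020), 108298.

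\bibitem{Boca} F. Boca, {\it A note on full free product C*-algebras, lifting and quasidiagonality}, in: Operator theory, operator algebras and related topics (Timi\c{s}oara, 1996), Theta Found., Bucharest, 1997, 51--63.

\bibitem{BDJ} N. P. Brown, K. Dykema and K. Jung, {\it Free entropy dimension in amalgamated free products}, Proc. London Math. Soc. 97 (2008), 339--367.

\bibitem{BO} N. P. Brown and N. Ozawa, {\it C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CCJJV} P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg and A. Valette, {\it Groups with the Haagerup property}, Progr. Math. 197, Birkh\"auser, 2001.

\bibitem{ChoiEffros} M.-D. Choi and E. G. Effros, {\it The completely positive lifting problem for C*-algebras}, Ann. of Math. 104 (1976), 585--609.

\bibitem{Connes} A. Connes, {\it Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

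\bibitem{CSV} Y. Cornulier, Y. Stalder and A. Valette, {\it Proper actions of wreath products and generalizations}, Trans. Amer. Math. Soc. 364 (2012), 3159--3184.

\bibitem{DongTao} Z. Dong and J. Tao, {\it A separable C*-algebra with the local lifting property but without the lifting property}, arXiv:2612.20821.

\bibitem{EckhardtShulman} C. Eckhardt and T. Shulman, {\it On amenable Hilbert--Schmidt stable groups}, J. Funct. Anal. 285 (2023), 109954.

\bibitem{EndersShulman} D. Enders and T. Shulman, {\it On the (Local) Lifting Property}, arXiv:2403.12224.

\bibitem{FW} F. Fournier-Facio and R. Willett, {\it The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.

\bibitem{Gould} M. Gould, {\it Uncountable abelian group C*-algebras fail the lifting property}, arXiv:2607.20407.

\bibitem{Ioana} A. Ioana, {\it Failure of the local lifting property for the full group C*-algebra of $\mathbb F_2\times\mathbb F_2$}, arXiv:2611.36797.

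\bibitem{ISW} A. Ioana, P. Spaas and M. Wiersma, {\it Cohomological obstructions to lifting properties for full C*-algebras of property (T) groups}, Geom. Funct. Anal. 30 (2020), 1402--1438.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, {\it MIP*=RE}, arXiv:2001.04383.

\bibitem{Jung} K. Jung, {\it Amenability, tubularity, and embeddings into $\mathcal R^\omega$}, Math. Ann. 338 (2007), 241--248.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, {\it Irreducible affine varieties over a free group II}, J. Algebra 200 (1998), 517--570.

\bibitem{Kirchberg} E. Kirchberg, {\it On non-semisplit extensions, tensor products and exactness of group C*-algebras}, Invent. Math. 112 (1993), 449--489.

\bibitem{Kirchberg94} E. Kirchberg, {\it Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. 452 (1994), 39--77.

\bibitem{LubotzkyShalom} A. Lubotzky and Y. Shalom, {\it Finite representations in the unitary dual and Ramanujan groups}, in: Discrete geometric analysis, Contemp. Math. 347, Amer. Math. Soc., 2004, 173--189.

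\bibitem{OzawaWA} N. Ozawa, {\it Examples of groups which are not weakly amenable}, Kyoto J. Math. 52 (2012), 333--344.

\bibitem{Pisier} G. Pisier, {\it Introduction to operator space theory}, London Math. Soc. Lecture Note Ser. 294, Cambridge Univ. Press, 2003.

\bibitem{RicardXu} \'E. Ricard and Q. Xu, {\it Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. 599 (2006), 27--59.

\bibitem{RoydorFxF} J. Roydor, {\it $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property}, arXiv:2611.31147.

\bibitem{RoydorDay} J. Roydor, {\it Von Neumann--Day type theorems for C*-algebras with the local lifting property}, arXiv:2612.47166.

\end{thebibliography}

\end{document}
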